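# A Short Proof of the Tail Approximation for the Largest Eigenvalue of White Wishart Matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jiang, Leder and Xu found the exact asymptotics of the upper tail of the largest eigenvalue of the $\beta$-Laguerre ensemble when $p/n^{5/3}\to\infty$, together with an error bound when $p/n\to\infty$. We give a short proof of their theorem. It compares the characteristic polynomial of the bidiagonal matrix model with that of the mean matrix, using concavity of the log-determinant for the upper bound and Jensen's inequality for the lower bound. The proof yields a smaller error term, so their formula is exact already when $p/n^{3/2}\to\infty$. The same comparison shows that their importance sampling estimator has vanishing relative variance whenever $p/n\to\infty$, and bounded relative variance when $p/n$ has a finite limit.

## 1. Introduction

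A standard test of the hypothesis that a covariance matrix is the identity rejects when the top sample eigenvalue is large. For Gaussian data its $p$-value is an upper tail probability of the largest eigenvalue of a white Wishart matrix. When many tests are run at once, this probability is needed far out in the tail and with small relative error. We study it when the dimension $p$ is at least the sample size $n$.

### 1.1. Problem setting and related studies

Fix $\beta>0$ and let $p\ge n\ge2$. The ordered eigenvalues $\lambda_{(1)}>\dots>\lambda_{(n)}>0$ of the $\beta$-Laguerre ensemble have density
$$
g_{n,p}(\lambda_1,\dots,\lambda_n)=n!\,c_{n,p}\prod_{i<j}(\lambda_i-\lambda_j)^\beta\prod_{i=1}^n\lambda_i^{a}e^{-\lambda_i/2},\qquad \lambda_1>\dots>\lambda_n>0,
\tag{1}
$$
where
$$
a=\frac{\beta(p-n+1)}2-1,\qquad
c_{n,p}=2^{-\beta np/2}\prod_{j=1}^n\frac{\Gamma(1+\beta/2)}{\Gamma(1+\beta j/2)\,\Gamma(\beta(p-n+j)/2)} .
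$$
Real, complex and quaternion white Wishart matrices correspond to $\beta=1,2,4$. The quantity of interest is
$$
\tau_p=P(\lambda_{(1)}>px).
$$

Tracy–Widom limits for $\lambda_{(1)}$ were obtained by Johnstone (2001) for $\beta=1$ and by Ramírez, Rider and Virág (2011) for general $\beta$. Jiang and Li (2015) found the exponential decay rate of $\tau_p$ when $p/n\to\infty$. For $p$ proportional to $n$, Forrester (2012) computed the eigenvalue density outside the limiting spectrum, including its prefactor. He wrote the density as a moment of a characteristic polynomial and applied the expansion of Borot and Guionnet (2013).

Jiang, Leder and Xu (2017), cited below as JLX, determined the exact asymptotics of $\tau_p$ when $p/n^{5/3}\to\infty$ and used them to analyze an importance sampling estimator. Their proof of the tail approximation rests on eight lemmas. Most of the work is a "three-step peeling" argument, which shows that on the rare event all the other eigenvalues stay in a shrinking relative neighborhood of $\beta p$. Ma and Wang (2024) adapted this localization method to the $\beta$-Jacobi ensemble, with the same exponent $5/3$.

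### 1.2. Our contributions

We prove the tail approximation of JLX (their Theorem 1) without locating the other eigenvalues on the rare event. One estimate, Lemma 2, replaces that analysis. Its upper bound comes from an inequality valid for every realization of the matrix, so no exceptional event has to be controlled. Its lower bound needs only second moments and a union bound. Apart from textbook facts, the proof of Theorem 1 uses only the matrix model of Dumitriu and Edelman (2002), which JLX also use.

The same estimate gives the two efficiency theorems of JLX for $\lambda_{(1)}$ in a few lines each, and in the stronger forms that they left for future work. We do not treat the smallest eigenvalue.

Several ingredients are borrowed. The factorization (3), the sampling algorithm and the passage from second moments to total variation are as in JLX. The first of these is also Forrester's starting point. Splitting the matrix model into a deterministic part and independent noise is a known device; see Dumitriu and Edelman (2005) and Ledoux and Rider (2010). The latter also use exponential moments of $\chi$ variables. Ben Arous, Bourgade and McKenna (2022) use convexity to estimate expected determinants on the exponential scale. Lambert and Paquette (2023) approximate the characteristic polynomial of the Gaussian $\beta$-ensemble outside the spectrum much more finely, by transfer matrices. What we add is the observation that the classical tangent-plane bound for $\log\det$, taken at the mean matrix, is already accurate to a factor $e^{O(n/p)}$.

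Section 2 states the results and Section 3 proves them. The three lemmas they require are proved in Appendix A.

We assume throughout that $x$ is fixed and
$$
p\to\infty,\qquad p/n\to\gamma\in[1,\infty],\qquad x>\beta(1+\gamma^{-1/2})^2 .
\tag{2}
$$
If $\gamma=\infty$, the last condition reads $x>\beta$, and $n$ may stay bounded. All estimates are for sufficiently large $p$. The positive constants $c,C$, and those implied by $O(\cdot)$, depend only on fixed parameters and never on $n$, $p$ or the variable $t$. We write $\|\cdot\|$ for the operator norm and $z_+=\max(z,0)$.

## 2. Main results

### 2.1. Tail probability approximation when $p/n\to\infty$

Put $m=n-1$. Let $\mathbf B$ be the $m\times m$ lower bidiagonal matrix with independent entries
$$
\mathbf B_{ii}\sim\chi_{\beta(p-i)}\quad(1\le i\le m),\qquad
\mathbf B_{i+1,i}\sim\chi_{\beta(m-i)}\quad(1\le i<m).
$$
Dumitriu and Edelman (2002) proved that the eigenvalues $\mu_1>\dots>\mu_m$ of $\mathbf B\mathbf B^\top$ have density $g_{n-1,p-1}$. Let $\bar{\mathbf B}=E\mathbf B$, and let $\bar\mu_1\ge\dots\ge\bar\mu_m$ be the eigenvalues of $\bar{\mathbf B}\bar{\mathbf B}^\top$. Define
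$$
D(t)=\prod_{i=1}^m(t-\mu_i)_+,\qquad \bar D(t)=\prod_{i=1}^m(t-\bar\mu_i).
$$
Separating the factors of (1) that contain the largest eigenvalue gives
$$
g_{n,p}(t,\mu_1,\dots,\mu_m)=w(t)\,D(t)^\beta\,g_{n-1,p-1}(\mu_1,\dots,\mu_m),
\tag{3}
$$
where
$$
w(t)=A\,t^ae^{-t/2},\qquad
A=\frac{n\,c_{n,p}}{c_{n-1,p-1}}=\frac{2^{-\beta(n+p-1)/2}\,\Gamma(\beta/2)}{\Gamma(\beta n/2)\,\Gamma(\beta p/2)} .
$$

The approximating exponent of JLX, with its terms regrouped, is
$$
\begin{aligned}
B_{n,p,\beta}(x)={}&\frac p2\Big(\beta-x+\beta\log\frac x\beta\Big)
+\frac{\beta n}2\Big(1+\log\frac{p(x-\beta)^2}{n\beta x}\Big)
-\frac{\beta^3n^2}{2(x-\beta)^2p}\\
&+\log\frac{\sqrt n\,(2x)^{\beta/2}\,\Gamma(1+\beta/2)}{\pi\,p^{(\beta+1)/2}(x-\beta)^{\beta+1}} .
\end{aligned}
$$
Let $\omega(z)=\log\Gamma(z)-(z-\frac12)\log z+z-\frac12\log(2\pi)$ be the remainder in Stirling's formula. It satisfies $0<\omega(z)<1/(12z)$, and $\omega(z)\sim1/(12z)$ as $z\to\infty$.

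**Theorem 1.** *Let $x>\beta$ and $p/n\to\infty$. Then*
$$
\tau_p=\frac{2x}{x-\beta}\,w(px)\,\bar D(px)^\beta\,\big(1+O(n/p)\big)
\tag{4}
$$
*and*
$$
\log\tau_p=B_{n,p,\beta}(x)-\omega(\beta n/2)+O\Big(\frac np+\frac{n^3}{p^2}\Big).
\tag{5}
$$
*In particular,*
$$
\log\tau_p=B_{n,p,\beta}(x)+O\Big(\frac{n^3}{p^2}+\frac1n\Big),
\tag{6}
$$
*and $\tau_p\sim\exp(B_{n,p,\beta}(x))$ if $n\to\infty$ and $p/n^{3/2}\to\infty$.*

**Remark 1.** Theorem 1 of JLX makes two assertions as $n\to\infty$. The first is that $\tau_p\sim\exp(B_{n,p,\beta}(x))$ when $p/n^{5/3}\to\infty$, which is contained in the theorem above. The second is that
$$
\log\tau_p=B_{n,p,\beta}(x)+O(n^{5/2}p^{-3/2})\quad\text{when }p/n\to\infty .
$$
Since $n^3p^{-2}\le n^{5/2}p^{-3/2}$, (6) gives this exactly as printed when $p=O(n^{7/3})$, and with an added $O(1/n)$ in general.

The added term cannot be removed. If $n\to\infty$ and $p/n^{7/3}\to\infty$, then (5) gives $\log\tau_p-B_{n,p,\beta}(x)\sim-1/(6\beta n)$, whereas $n^{5/2}p^{-3/2}=o(1/n)$. In that range the printed assertion must be read with the additive $o(1)$ that Stirling's formula contributes in its original proof.

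### 2.2. Efficient simulation when $p/n\to\infty$

Given a rate $J>0$, JLX define a sampling measure $Q$ as follows.

**Algorithm 1** (JLX).

*Step 1.* Sample $\mathbf B$ and set $(\lambda_{(2)},\dots,\lambda_{(n)})=(\mu_1,\dots,\mu_m)$.

*Step 2.* Let $\lambda_{(1)}$ be $px\vee\mu_1$ plus an independent exponential variable of rate $J$.

By (3), the likelihood ratio
$$
L_p=J^{-1}e^{J(\lambda_{(1)}-px\vee\mu_1)}\,w(\lambda_{(1)})\,D(\lambda_{(1)})^\beta
$$
satisfies $E^QL_p=\tau_p$. The estimator is *strongly efficient* if $E^QL_p^2=O(\tau_p^2)$, and *asymptotically efficient* if $\log E^QL_p^2\sim2\log\tau_p$. The first property implies the second, because $E^QL_p^2\ge\tau_p^2$ and, by Lemma 1(b), $\tau_p\to0$.

**Theorem 2.** *Let $x>\beta$, $p/n\to\infty$ and $J=(x-\beta)/(2x)$. Then*
$$
\frac{E^QL_p^2}{\tau_p^2}=1+O\Big(\frac np\Big),\qquad
\sup_F\big|Q(F)-P(F\mid\lambda_{(1)}>px)\big|=O\Big(\sqrt{\frac np}\Big),
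$$
*where $F$ ranges over the Borel subsets of $[0,\infty)^n$.*

**Remark 2.** This contains all three parts of Theorem 2 of JLX. They proved convergence in total variation for $p/n^{5/3}\to\infty$ and conjectured it for $p$ of order $n^{1+\epsilon}$.

### 2.3. Efficient simulation when $p/n\to\gamma\in[1,\infty)$

In this regime the empirical distribution of $\mu_1/n,\dots,\mu_m/n$ converges weakly in probability to the Marchenko–Pastur law $\sigma_\beta$ on $[\beta(\sqrt\gamma-1)^2,\beta(\sqrt\gamma+1)^2]$; see Dumitriu and Edelman (2006). Only the next theorem uses this fact.

**Theorem 3.** *Assume (2) with $\gamma<\infty$, and fix $J$ such that*
$$
0<J<1-\beta\,\frac{\gamma-1}{\gamma x}-2\beta\int\frac{\sigma_\beta(dy)}{\gamma x-y}.
\tag{7}
$$
*Then $L_p$ is strongly efficient.*

**Remark 3.** Theorem 3 of JLX gives asymptotic efficiency under the same hypotheses.

## 3. Proof of Theorems

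**Outline of proofs.** Integrating (3) gives the exact formula
$$
\tau_p=\int_{px}^\infty w(t)\,E\big[D(t)^\beta\big]\,dt .
\tag{8}
$$
Lemma 2 states that, for each fixed $s>0$,
$$
E\big[D(t)^s\big]=\bar D(t)^s\,e^{O(n/p)}\qquad\text{uniformly in }t\ge px .
\tag{9}
$$
With $s=\beta$ this turns (8) into the integral of a deterministic log-concave function, which is governed by its left endpoint. With $s=2\beta$ it does the same for the second moment of $L_p$. Lemma 3 evaluates $\bar D(px)$.

**Proof of Theorem 1.** We work under (2) up to display (12), so that the argument can be reused. For $t\ge px$ set $\phi(t)=\log w(t)+\beta\log\bar D(t)$, and let
$$
r=-\phi'(px)=\frac12-\frac a{px}-\beta\sum_{i=1}^m\frac1{px-\bar\mu_i}.
\tag{10}
$$
By Lemma 1(b), $cp\le t-\bar\mu_i\le t$. Also $a+\beta m=\beta(p+n-1)/2-1>0$. Hence
$$
0\le-\phi''(t)=\frac a{t^2}+\beta\sum_{i=1}^m\frac1{(t-\bar\mu_i)^2}\le\frac Cp .
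$$
Taylor's formula and $e^{-z}\ge1-z$ now give
$$
e^{-ru}\big(1-Cu^2/p\big)\le e^{\phi(px+u)-\phi(px)}\le e^{-ru},\qquad u\ge0 .
\tag{11}
$$
Integrate over $u$ and use (8) and (9). Provided $r$ stays above a positive constant, we obtain
$$
\tau_p=r^{-1}e^{\phi(px)+O(n/p)} .
\tag{12}
$$

When $p/n\to\infty$, (10) gives $r=(x-\beta)/(2x)+O(n/p)$, so (12) proves (4).

Next, (4) and Lemma 3 give
$$
\begin{aligned}
\log\tau_p={}&\log\frac{2x}{x-\beta}+\log A+a\log(px)-\frac{px}2+\beta(n-1)\log\big(p(x-\beta)\big)\\
&-\frac{\beta^3n^2}{2(x-\beta)^2p}+O\Big(\frac np+\frac{n^3}{p^2}\Big).
\end{aligned}
$$
By the definition of $\omega$,
$$
\log A=\frac{\beta p}2\log\frac e{\beta p}+\frac{\beta n}2\log\frac e{\beta n}
+\log\frac{2^{\beta/2}\,\Gamma(1+\beta/2)\sqrt{np}}{2\pi}-\omega\Big(\frac{\beta n}2\Big)-\omega\Big(\frac{\beta p}2\Big).
$$
Substituting this and using $\omega(\beta p/2)=O(1/p)$ yields (5). Finally, (6) follows from $\omega(\beta n/2)=O(1/n)$ and $2n/p\le n^3/p^2+1/n$. $\square$

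**Proof of Theorem 2.** Assume only (2) and that $2r-J$ stays above a positive constant. Using $px\vee\mu_1\ge px$, then (9) with $s=2\beta$, and then (11), we get
$$
\begin{aligned}
E^QL_p^2&=\frac1J\,E\int_{px\vee\mu_1}^\infty w(t)^2D(t)^{2\beta}e^{J(t-px\vee\mu_1)}\,dt\\
&\le\frac{e^{Cn/p}}J\int_0^\infty e^{2\phi(px+u)+Ju}\,du
\le\frac{e^{2\phi(px)+Cn/p}}{J(2r-J)} .
\end{aligned}
$$
Together with (12), this gives
$$
1\le\frac{E^QL_p^2}{\tau_p^2}\le e^{Cn/p}\,\frac{r^2}{J(2r-J)} .
\tag{13}
$$
Under the hypotheses of the theorem $r=J+O(n/p)$, so the right side is $1+O(n/p)$.

The conditional law given $\lambda_{(1)}>px$ has density $L_p/\tau_p$ with respect to $Q$. By the Cauchy–Schwarz inequality, the total variation distance is therefore at most
$$
E^Q\big|L_p/\tau_p-1\big|\le\big(E^QL_p^2/\tau_p^2-1\big)^{1/2}=O\big(\sqrt{n/p}\big).\qquad\square
$$

**Proof of Theorem 3.** Weyl's inequality for singular values and Lemma 1(b) show that, with probability tending to one,
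$$
\max_i\big|\sqrt{\mu_i}-\sqrt{\bar\mu_i}\big|\le\|\mathbf B-\bar{\mathbf B}\|\le p^{1/4}=o(\sqrt n).
$$
Thus the empirical distribution of the numbers $\bar\mu_i/n$ also converges to $\sigma_\beta$. These numbers lie in $[0,\gamma x-c]$, so (10) shows that $2r$ converges to the right side of (7). Hence (13) applies, and its right side is bounded. $\square$

## Appendix A. Auxiliary Lemmas

We use the elementary inequalities
$$
(1-z)_+\le e^{-z}\quad(z\in\mathbb R),\qquad 1-z\ge e^{-z-z^2}\quad(|z|\le\tfrac12).
\tag{14}
$$
Let $\xi_1,\dots,\xi_{2m-1}$ be the diagonal and subdiagonal entries of $\mathbf B-\bar{\mathbf B}$. They are independent, and each has the form $\chi_\nu-E\chi_\nu$ with $\nu\ge\beta$.

**Lemma 1.** *(a) Let $\xi=\chi_\nu-E\chi_\nu$ and $u_0=\sqrt\beta/4$. Uniformly in $\nu\ge\beta$,*
$$
E\xi^2=\nu-(E\chi_\nu)^2\le2,\qquad Ee^{u_0|\xi|}\le C,\qquad Ee^{u\xi}\le e^{Cu^2}\quad(|u|\le u_0/2).
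$$

*(b) Assume (2). For $t\ge px$ we have $\sqrt t-\|\bar{\mathbf B}\|\ge c\sqrt p$ and $t-\bar\mu_1\ge cp$. The event $G=\{\|\mathbf B-\bar{\mathbf B}\|\le p^{1/4}\}$ satisfies $P(G^c)\le1/p$. Moreover, $\tau_p\to0$.*

*Proof.* (a) Put $Z=(\chi_\nu^2-\nu)/\sqrt\nu$. Then $|\chi_\nu-\sqrt\nu|\le|Z|$ and $EZ^2=2$. Hence $E\xi^2\le2$ and $|\xi|\le|Z|+\sqrt2$. For $|u|\le u_0$, (14) gives
$$
Ee^{uZ}=e^{-u\sqrt\nu}\big(1-2u/\sqrt\nu\big)^{-\nu/2}\le e^{2u^2},
$$
and taking $u=\pm u_0$ proves the second bound. The third follows from the second, since $E\xi=0$ and $e^y\le1+y+y^2e^{|y|}$.

(b) The norm of a bidiagonal matrix is at most the largest modulus on its diagonal plus the largest modulus on its subdiagonal. Thus $\|\bar{\mathbf B}\|\le\sqrt{\beta p}+\sqrt{\beta n}$, and (2) gives the first two inequalities. Likewise $\|\mathbf B-\bar{\mathbf B}\|\le2\max_k|\xi_k|$, so by (a),
$$
P(G^c)\le Cn\,e^{-u_0p^{1/4}/2}\le1/p .
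$$
On $G$ we have $\sqrt{\mu_1}\le\sqrt{px}-c\sqrt p+p^{1/4}<\sqrt{(p-1)x}$. Applying this with $(n+1,p+1)$ in place of $(n,p)$ shows that $\tau_p\to0$. $\square$

**Lemma 2.** *Assume (2) and fix $s>0$. Then $E[D(t)^s]=\bar D(t)^se^{O(n/p)}$ uniformly in $t\ge px$.*

*Proof.* Set
$$
H=\begin{pmatrix}0&\mathbf B\\ \mathbf B^\top&0\end{pmatrix},\qquad
M=\sqrt t\,I-EH,\qquad K=M^{-1/2}(H-EH)M^{-1/2}.
$$
The eigenvalues of $H$ are $\pm\sqrt{\mu_i}$, and those of $EH$ are $\pm\sqrt{\bar\mu_i}$. By Lemma 1(b), $M$ is positive definite with $\|M^{-1}\|\le C/\sqrt p$. Also $\det M=\bar D(t)$ and $\sqrt t\,I-H=M^{1/2}(I-K)M^{1/2}$.

Let $\kappa_1,\dots,\kappa_{2m}$ be the eigenvalues of $K$. Then
$$
R:=\frac{D(t)}{\bar D(t)}=\prod_{j=1}^{2m}(1-\kappa_j)_+ .
\tag{15}
$$
Indeed, $\mu_1<t$ holds exactly when $I-K$ is positive definite. In that case both sides equal $\det(I-K)$, and otherwise both vanish.

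Each $\xi_k$ occurs twice in $H-EH$. Hence
$$
\operatorname{tr}K=\operatorname{tr}\big(M^{-1}(H-EH)\big)=\sum_kb_k\xi_k,\qquad
\operatorname{tr}(K^2)\le2\|M^{-1}\|^2\sum_k\xi_k^2 ,
$$
where each $b_k$ is twice an entry of $M^{-1}$. In particular, $b_k$ is deterministic and $|b_k|\le C/\sqrt p$.

*Upper bound.* By (14) and (15), $R\le e^{-\operatorname{tr}K}$ for every realization. Independence and Lemma 1(a) give
$$
ER^s\le\prod_kEe^{-sb_k\xi_k}\le e^{Cn/p}.
$$

*Lower bound.* On $G$ we have $\|K\|\le Cp^{-1/4}\le\frac12$, so (14) gives $R\ge e^{-\operatorname{tr}K-\operatorname{tr}(K^2)}$ there. By Jensen's inequality,
$$
\log ER^s\ge\log P(G)-\frac s{P(G)}\,E\big[\big(\operatorname{tr}K+\operatorname{tr}(K^2)\big)1_G\big].
\tag{16}
$$
Since $E\xi_k^2\le2$, both $E\operatorname{tr}(K^2)$ and $E(\operatorname{tr}K)^2$ are at most $Cn/p$. Since $E\operatorname{tr}K=0$ and $P(G^c)\le1/p$,
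$$
\big|E[1_G\operatorname{tr}K]\big|=\big|E[1_{G^c}\operatorname{tr}K]\big|\le\big(P(G^c)\,E(\operatorname{tr}K)^2\big)^{1/2}\le Cn/p .
$$
The right side of (16) is therefore at least $-Cn/p$. $\square$

**Lemma 3.** *If $x>\beta$ and $p/n\to\infty$, then*
$$
\log\bar D(px)=(n-1)\log\big(p(x-\beta)\big)-\frac{\beta^2n^2}{2(x-\beta)^2p}+O\Big(\frac np+\frac{n^3}{p^2}\Big).
$$

*Proof.* The matrix $T=\bar{\mathbf B}\bar{\mathbf B}^\top-\beta pI$ is symmetric and tridiagonal. By Lemma 1(a), the square of each nonzero entry of $\bar{\mathbf B}$ is within $2$ of the corresponding number of degrees of freedom. These numbers sum to $\beta m(p-1)$. Therefore
$$
\operatorname{tr}T=O(n),\qquad T_{ii}=O(n),\qquad
T_{i,i+1}^2=\bar{\mathbf B}_{ii}^2\,\bar{\mathbf B}_{i+1,i}^2=\beta^2p(m-i)+O(p+n^2).
$$
It follows that $\|T\|=O(\sqrt{np})$ and
$$
\begin{aligned}
\operatorname{tr}(T^2)&=\sum_iT_{ii}^2+2\sum_iT_{i,i+1}^2=\beta^2n^2p+O(np+n^3),\\
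\operatorname{tr}(T^3)&=\sum_iT_{ii}^3+3\sum_iT_{i,i+1}^2\,(T_{ii}+T_{i+1,i+1})=O(n^3p).
\end{aligned}
$$
Put $d=p(x-\beta)$, so that $\bar D(px)=\det(dI-T)$ and $\|T\|/d\to0$. Expanding the logarithm at each eigenvalue of $T$ gives
$$
\log\bar D(px)=m\log d-\frac{\operatorname{tr}T}d-\frac{\operatorname{tr}(T^2)}{2d^2}-\frac{\operatorname{tr}(T^3)}{3d^3}+O\Big(\frac{n\|T\|^4}{d^4}\Big).
$$
Inserting the estimates above proves the lemma. $\square$
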